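\documentclass{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\rr{{\mathfrak r}}
\def\aa{{\mathfrak a}}
\def\ii{{\rm i}}
\def\tr{^{\mathsf T}}

\begin{document}

\title{A Continuous Version of Pfister's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative real polynomial is a sum of squares of rational functions. Pfister proved that in $n$ variables $2^n$ squares are enough. Delzell, answering a question of Kreisel, proved that a representation can be chosen continuously in the coefficients of the polynomial, but the known bounds on the number of squares in a continuous solution depend on the degree. We show that continuity and Pfister's bound can be had together. The numerators and the denominator have continuous semialgebraic coefficients, and the denominator is not zero unless the polynomial is. With one more square, the rational functions also extend continuously in the coefficients and the variables jointly. It follows that Pfister's theorem holds constructively for real coefficients, with no test for sign or equality. The continuity we require is like that of the uniform constructions of Beeson's constructive geometry.
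\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Artin's solution of Hilbert's 17th problem says that a real polynomial with no negative values is a sum of squares of rational functions. It has been refined in two directions that concern us. Pfister showed that the number of squares can be bounded by $2^n$, where $n$ is the number of variables, whatever the degree. Delzell showed that the squares can be made to vary continuously with the polynomial. The two proofs are unrelated. Pfister's works in a field, where one may always ask whether an element is zero, and it says nothing about continuity. The continuous solutions patch together many separate identities, and their length depends on the degree.

Can the two refinements be combined? To our knowledge, for $n\ge2$ no continuous solution was known in which the number of squares is bounded in terms of $n$ alone. Here we obtain one with exactly Pfister's bound.

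Fix $n\ge 1$ and an even number $d$. Let $f_c$ be the polynomial of degree at most $d$ in $x=(x_1,\dots,x_n)$ with coefficient vector $c$. Let $P$ be the closed cone of those $c$ for which $f_c$ is nonnegative.

\begin{Theorem}[Continuous Pfister]\label{main}
There are polynomials $q_c,p_{1,c},\dots,p_{2^n,c}$ in $x$, of bounded degree, whose coefficients are continuous semialgebraic functions of $c\in P$, such that
$$ q_c^2\, f_c = p_{1,c}^2+\dots+p_{2^n,c}^2 $$
and $q_c$ is not the zero polynomial when $c\ne0$. The coefficients are defined by formulas without parameters, and the same formulas work over every real closed field.
\end{Theorem}

One may also want each summand to be a continuous function of $x$, in spite of the real zeros of the denominator. We can arrange this at the price of one square.

\begin{Theorem}[Joint continuity]\label{joint}
With $2^n+1$ in place of $2^n$ in Theorem~\ref{main}, the polynomials can be chosen so that each quotient $p_{j,c}(x)/q_c(x)$ extends to a continuous semialgebraic function of $(c,x)$, defined for all $c\in P$ and all $x$.
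\end{Theorem}

Our starting point is Beeson's constructive treatment of Tarski's geometry \cite{beeson}. Its central observation is that a classical existence proof may use different constructions in different cases, while a constructive one must supply a single \emph{uniform} construction, continuous in its parameters. Only the construction is restricted in this way; its correctness may still be checked by cases. Beeson removes from the axioms those degenerate cases that cannot be made continuous. He disposes of the others by auxiliary choices too large for the degeneracy to occur, as when he draws a circle big enough to cut a line twice, wherever its center may be.

We seek the same kind of uniformity for sums of squares. One degenerate case, the zero polynomial, has to be set aside (\S\ref{history}). We then rework Pfister's construction so that its denominators are under control (\S\ref{control}). A uniform rotation (\S\ref{rotation}) lets us extend a representation of one polynomial to all nearby polynomials (\S\ref{lifting}); this is the main step. A uniform reflection merges the local representations without adding any squares (\S\ref{reflection}). The degenerate case of that reflection is avoided by an auxiliary rotation of very large degree. Theorem~\ref{joint} is proved in \S\ref{variables}, and the constructive consequence is drawn in \S\ref{constructive}.

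\section{Pfister and Kreisel}\label{history}

\subsection{The number of squares}
Artin's theorem is in \cite{artin} and Pfister's in \cite{pfister67}; see \cite{benoist} for a survey. For $n=2$ the bound is attained in degree six \cite{cep}, so Theorem~\ref{main} is optimal for $n=2$ and $d\ge6$.

Mah\'e \cite{mahe} showed that the bound survives when real poles are forbidden: a totally positive regular function on a real variety of dimension $n$ is a sum of $2^n$ squares of regular functions. Banecki and Kowalczyk \cite{bk} obtained the corresponding bound for nonnegative continuous rational functions. These results treat one function at a time. If the coefficients are counted among the variables, the dimension grows with $d$, and so does the bound.

\subsection{Continuity}
Kreisel asked for a solution of Hilbert's problem that is continuous in the coefficients, since real numbers given by approximations cannot be tested for equality. Even completing the square fails this test. Delzell \cite{delzell82} treated quadratic forms, at the cost of many extra summands, and there he also reports Adams's reduction of that number for binary forms. The general solution is in \cite{delzell84}. It was extended by Scowcroft \cite{scowcroft}. Delzell \cite{delzell93} and Gonz\'alez-Vega and Lombardi \cite{gl} made it piecewise polynomial; see also \cite{pd}. Our proof does not use these theorems.

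\subsection{Degenerate cases}
The requirement $q_c\neq0$ is the whole difficulty. Without it, one could take any piecewise continuous solution and multiply it by a function that vanishes fast enough at the discontinuities.

The exception at $c=0$ cannot be removed when $n\ge2$ and $d\ge6$. For $t>0$ the polynomial $q_{tc}^2f_c$ is a sum of squares of polynomials. Such sums form a closed cone in each degree, so $q_0^2f_c$ is a sum of squares for every $c\in P$. Reznick \cite{reznick} proved that for these $n$ and $d$ no nonzero multiplier turns all nonnegative polynomials into sums of squares. Hence $q_0=0$.

It suffices to prove both theorems over
$$\Lambda=\{c\in P : \|c\|=1\},$$
where $\|c\|$ is the Euclidean norm. For then we put $q_{tc}=tq_c$ and $p_{j,tc}=t^{3/2}p_{j,c}$ for $t\ge0$. The quotients $p_j/q$ are bounded by $\sqrt{f}$, so they cause no trouble at $t=0$.

The case $n=1$ is classical. Write $f_c(x)=(1+x^2)^{d/2}F(z)$, where $z=(x-\ii)/(x+\ii)$ and $F$ is a trigonometric polynomial. By the Fej\'er--Riesz theorem, $F=|G|^2$ on the unit circle for a unique $G$ of degree at most $d/2$ with $G(0)>0$ and no zeros in the open disk. These $G$ are bounded for $c\in\Lambda$, and by Hurwitz's theorem a limit of them is again of the same kind. So $G$ is continuous in $c$. The real and imaginary parts of $(x+\ii)^{d/2}G(z)$ give the two squares, with $q=1$.

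From now on $n\ge2$ and $N=2^n$.

\section{Tools and terminology}\label{tools}

We work over the field $R$ of real algebraic numbers. All sets of points, and all functions on them, are semialgebraic. Every element of $R$ is definable, so the last sentence of Theorem~\ref{main} will follow from Tarski's transfer principle. We write $C(X)$ for the ring of continuous functions on $X$, and $\C=C(\Lambda)$. The polynomials $f_c$ together make up one element $f$ of $\C[x]$. For a vector $v$ over any ring, $|v|^2$ is the sum of the squares of its entries.

\subsection{Results we quote}
\begin{enumerate}
\item[(Q1)] In a field of transcendence degree at most $m$ over a real closed field, an element that is positive in every ordering is a sum of $2^m$ squares. (If there is no ordering, this applies to every element.) See \cite{pfister67} and \cite[Ch.~XI]{lam}.
\item[(Q2)] If $u\ne0$ is a sum of $2^m$ squares in a field of characteristic $0$, then $T\tr T=uI$ for some $2^m\times2^m$ matrix $T$ over that field \cite{pfister65}.
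\item[(Q3)] A nonnegative polynomial over a real closed field stays nonnegative over every real closed extension \cite[Ch.~5]{bcr}. By (Q1), it is a sum of squares of rational functions.
\item[(Q4)] If $X$ is locally closed and $e\in C(X)$, then $C(\{e\ne0\})=C(X)[1/e]$. This is \L ojasiewicz's inequality \cite[2.6.4]{bcr}.
\item[(Q5)] The ring $\C$ has finite Krull dimension. The residue field $k(\p)$ of each prime $\p$ is real closed. A formula of ordered fields that is satisfied by $e_1(c),\dots,e_r(c)$ for all $c\in\Lambda$ is satisfied by the images of $e_1,\dots,e_r$ in $k(\p)$. See \cite{cc} and \cite[Ch.~7]{bcr}.
\item[(Q6)] The germs of functions along an ultrafilter of semialgebraic sets form a real closed field \cite[Ch.~7]{bcr}.
\end{enumerate}
We also use partitions of unity. For a finite open cover $X_1,\dots,X_r$ of $X$ there are $\rho_i\in C(X)$ with $\rho_i\ge0$ and $\sum\rho_i=1$, such that the closed support of $\rho_i$ in $X$ lies in $X_i$.

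\subsection{Neighborhoods of primes}
A \emph{neighborhood} of a prime $\p$ of $\C$ is a set $\{e\ne0\}$ with $e\in\C\setminus\p$. It is also a neighborhood of every smaller prime. By (Q4), $\C_\p$ is the ring of germs of continuous functions on neighborhoods of $\p$. We write $\p$ also for its maximal ideal.

\begin{Lemma}\label{nbhd}
{\rm(i)} If $a,b\in\C_\p$, with $a\in\p$ and $b\notin\p$, then $|a|<|b|$ on a neighborhood of $\p$.

{\rm(ii)} Let $\tau\in\p$ be defined on a neighborhood $U$ of $\p$, and let $Z$ be its zero set in $U$. Then every open $U'$ with $Z\subseteq U'\subseteq U$ is a neighborhood of $\p$. A function in $C(U')$ that vanishes on $Z$ has a power in $\tau\C_\p$.

{\rm(iii)} Let $B=\C$ or $B=\C_\p[1/\tau]$. Suppose a neighborhood is given for each maximal ideal of $B$, and let $\q_1$ be one of these ideals. Then finitely many of the neighborhoods can be shrunk to open sets $W_1,\dots,W_r$ such that $W_1$ is a neighborhood of $\q_1$, the sets $W_2,\dots,W_r$ miss some neighborhood of $\q_1$, and the following holds. If $B=\C$, the $W_i$ cover $\Lambda$. Otherwise they cover $U\cap\{\tau\ne0\}$ for some neighborhood $U$ of $\p$.
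\end{Lemma}

\begin{proof}
(i) If $|e|\le|a|$, then $e^2/a$, extended by zero, is continuous, so $e\in\p$. Now $\max(|b|-|a|,0)$ differs from $|b|$ by at most $|a|$. So it is not in $\p$.

(ii) Write $U'=\{e\neq0\}$, using a distance function. Then $e^2+\tau^2$ has no zero on $U$, so $e\notin\p$. If $e'$ vanishes on $Z$, then $\tau$ is invertible on $\{e'\ne0\}$, and (Q4) gives the second claim.

(iii) For a maximal ideal $\q\ne\q_1$, choose $a\in\q_1\setminus\q$ and $b\in\q\setminus\q_1$. By (i), the disjoint sets $\{|b|<|a|\}$ and $\{|a|<|b|\}$ contain neighborhoods of $\q$ and $\q_1$ respectively. Shrink the neighborhood of $\q$ accordingly. The functions defining all the neighborhoods generate the unit ideal of $B$. So $1$, or a power of $\tau$, is a combination of finitely many of them.
\end{proof}

\subsection{Rational families and test points}
A \emph{rational family} over $X$ is a map $c\mapsto r_c\in R(x)$ for which there are $\delta,p\in C(X)[x]$ with $\delta_cr_c=p_c$ and $\delta_c\ne0$ for every $c\in X$. We call $\delta$ a \emph{denominator}. Rational families form a ring, in which $r$ is a unit if no $r_c$ is zero. The notion is local: if $\delta_i$ is a denominator over $X_i$, for a finite open cover of $X$, then $\sum\rho_i\delta_i^2$ is a denominator over $X$. Theorem~\ref{main} asks for a vector $y$ of $N$ rational families over $\Lambda$ with $|y|^2=f$.

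A \emph{test point} is an $R$-algebra homomorphism $\xi$ from $\C[x]$ to a real closed field. It \emph{lies over} the prime $\rr=\C\cap\ker\xi$, and it extends to $\C_\p[x]$ whenever $\p\supseteq\rr$. A rational family $r$ is \emph{regular at} $\xi$ if $\delta r=p$ on a neighborhood of $\rr$, for some $\delta,p\in\C_\rr[x]$ with $\xi(\delta)\ne0$. Sums and products of such families are regular at $\xi$.

Test points are needed only for Theorem~\ref{joint}. For Theorem~\ref{main}, every clause that mentions $\xi$ can be skipped.

\section{Pfister's construction with controlled denominators}\label{control}

\subsection{Uniform multiplication}
Pfister's formula for a product of two sums of $N$ squares divides by partial sums of squares, which may vanish. We first give a version that divides only by units.

\begin{Definition}
Let $O$ be an $R$-algebra and $\tau\in O$. A {\bf positive group} for $(O,\tau)$ is a group $\PP$ of units of $O$ such that
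\begin{itemize}
\item $\PP\subseteq 1+\tau O$;
\item $(a+b)/2\in\PP$ for all $a,b\in\PP$;
\item $1+|v|^2\in\PP$ for every vector $v$ with entries in $\tau O$.
\end{itemize}
We write $G_j$ for the set of $a\in\PP$ such that $T\tr T=aI$ for some $2^j\times2^j$ matrix $T$ over $O$ with $T\equiv I$ modulo $\tau O$.
\end{Definition}

Each $G_j$ is a group, since $T^{-1}=T\tr/a$. Its elements are sums of squares.

\begin{Lemma}[Uniform multiplication]\label{mult}
If $\alpha\in\PP$ and $v$ is a vector of length $3N/4$ with entries in $\tau O$, then $\alpha^2+|v|^2\in G_n$.
\end{Lemma}

\begin{proof}
We first show that if $a,b\in G_j$, then $(a+b)/2\in G_{j+1}$. Choose $T,S\equiv I$ with $T\tr T=aI$ and $S\tr S=(b/a)I$. Put
$$M=\begin{pmatrix}I&-S\tr\\ S&I\end{pmatrix},\qquad M_0=\begin{pmatrix}I&-I\\ I&I\end{pmatrix}.$$
Then $M\tr M=(1+b/a)I$, $M_0\tr M_0=2I$, and $M\equiv M_0$. So the matrix $M_0^{-1}M\,{\rm diag}(T,T)$ witnesses the claim.

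If $v'$ has length three and entries in $\tau O$, then $\alpha^2+|v'|^2=\alpha^2(1+|v'/\alpha|^2)$ is in $\PP$. It is in $G_2$, as witnessed by the matrix of multiplication by the quaternion with real part $\alpha$ and imaginary part $v'$. Now cut $(\sqrt N/2)\,v$ into $N/4$ triples $v'$. The average of the $2^{n-2}$ elements $\alpha^2+|v'|^2$ is $\alpha^2+|v|^2$. By the first paragraph, applied $n-2$ times, it lies in $G_n$.
\end{proof}

\subsection{Correcting the error one dimension at a time}

\begin{Lemma}\label{heron}
Let $K\supseteq R$ be a real closed field, $O$ an $R$-subalgebra of $K(x)$, and $\tau$ a nonzero element of $O$. Suppose that $L=O[1/\tau]$ is a ring of fractions of $K[x]$. Let $\PP$ be a positive group for $(O,\tau)$, and let $u\in\PP$ be a sum of squares in $K(x)$. Then there are $\alpha\in\PP$ and vectors $v,w$ of length $3N/4$, with entries in $\tau O$, such that
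$$u\,(1+|w|^2)=\alpha^2+|v|^2.$$
\end{Lemma}

\noindent{\em Remark}. Descending through the dimensions, with a fresh block of squares for each, is Mah\'e's method \cite{mahe}. What we need in addition is the congruence modulo $\tau$. It comes from running Heron's square root iteration so long that the error absorbs every denominator. The count of squares works because the first descent skips a dimension.

\begin{proof}
By the \emph{dimension} of a prime of $L$ we mean the transcendence degree over $K$ of its residue field. The unit $u$ is a quotient $g/h$ of polynomials that are units of $L$, and $gh$ is nonnegative. By (Q3), $u$ is positive in every ordering of every residue field of $L$.

Cut $w$ into blocks $w_0,\dots,w_{n-1}$, where $w_j$ has length $2^j$ for $j\le n-2$, and $w_{n-1}$ has length $N/4+1$. The lengths add up to $3N/4$. Define quadratic forms
$$\theta_j=-u|w_j|^2\quad(0\le j\le n-2),\qquad \theta_{n-1}=|v|^2-u|w_{n-1}|^2 .$$
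We will construct ideals $\aa_{n-1}=0,\ \aa_{n-2},\ \dots,\ \aa_0,\ \aa_{-1}=L$ of $L$ with the following property, for $0\le j\le n-1$:
\begin{equation}\label{star}
\mbox{for each $b\in\aa_{j-1}$ there are $\ell\ge1$ and $z$ over $L$ with } \theta_j(z)\equiv-b^{2\ell}\!\!\pmod{\aa_j}.
\end{equation}

{\em The first ideal}. By (Q1) and (Q2), $T\tr T=uI$ for an $N\times N$ matrix $T$ over $K(x)$. The form $|s|^2-u|s'|^2$ on $K(x)^{N}\times K(x)^N$ vanishes on the $N$-dimensional space of pairs $(Ts',s')$. The form $\theta_{n-1}$ is its restriction to a coordinate subspace of dimension $N+1$. These two subspaces meet, so $\theta_{n-1}(e)=0$ for some $e\ne0$. Scale $e$ so that its entries are polynomials without a common factor. Let $\aa_{n-2}$ be the radical of the ideal of $L$ that they generate. Every prime containing $\aa_{n-2}$ has dimension at most $n-2$.

Let $\langle\ ,\,\rangle$ be the bilinear form with $\langle z,z\rangle=\theta_{n-1}(z)$. It is diagonal, with units on the diagonal. So for $b\in\aa_{n-2}$ we have $b^\ell=\langle e,z'\rangle$ for some $\ell$ and some $z'$ over $L$. Then
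$$z=b^\ell z'-\tfrac12\bigl(1+\theta_{n-1}(z')\bigr)e$$
satisfies $\theta_{n-1}(z)=-b^{2\ell}$. This is (\ref{star}) for $j=n-1$.

{\em The other ideals}. Let $0\le j\le n-2$. Suppose $\aa_j$ is radical and all primes containing it have dimension at most $j$. The total ring of fractions of $L/\aa_j$ is a finite product of fields. In each of them $1/u$ is a sum of $2^j$ squares, by (Q1). So there are a vector $z'$ of length $2^j$ over $L$, and an element $s\in L$ lying in no minimal prime of $\aa_j$, with $u|z'|^2\equiv s^2$ modulo $\aa_j$.

Let $\aa_{j-1}$ be the radical of $\aa_j+sL$. All primes containing it have dimension at most $j-1$; in particular $\aa_{-1}=L$. If $b\in\aa_{j-1}$, then $b^\ell\equiv rs$ modulo $\aa_j$ for some $\ell$ and $r$, and $z=rz'$ satisfies (\ref{star}).

{\em Climbing back}. We show, for $j=-1,0,\dots,n-1$, that there are $\alpha\in\PP$ and vectors $z_0,\dots,z_j$ with entries in $\tau O$ such that
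$$\alpha^2-u+\theta_0(z_0)+\dots+\theta_j(z_j)\in\aa_j.$$
The case $j=n-1$ is the lemma. For $j=-1$ take $\alpha=1$.

Suppose the claim holds for $j-1$, where $j\le n-1$. Only the forms $\theta_0,\dots,\theta_{n-2}$ can have been used so far. So the error is
$$b=\alpha^2-u\sigma\in\aa_{j-1},\qquad \sigma=1+|z_0|^2+\dots+|z_{j-1}|^2\in\PP.$$
Also $b\in\tau O$. Choose $\ell$ and $z$ by (\ref{star}). Heron's step $\alpha'=(\alpha+u\sigma/\alpha)/2$ stays inside $\PP$, and
$$\alpha'^2-u\sigma=(b/2\alpha)^2 .$$
After $m\ge1$ such steps we have $\alpha''\in\PP$ with $\alpha''^2-u\sigma=s^2$, where $s\in b^{2^{m-1}}O$. For large $m$ we can therefore write $s=b^\ell s'$, with $s'$ divisible in $O$ by as high a power of $\tau$ as we please. Take $m$ so large that $z_j=s'z$ has its entries in $\tau O$. Then $\theta_j(z_j)\equiv-s^2$ modulo $\aa_j$, so $\alpha''$ and $z_0,\dots,z_j$ satisfy the claim for $j$.
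\end{proof}

\begin{Corollary}\label{fibre}
Let $A=\C_\p$, let $\q\subseteq\p$ be a prime, and let $\tau\in A\setminus\q$ satisfy $(A/\q)[1/\tau]=k(\q)$. Let $O=S^{-1}A[x]$, where no element of the multiplicative set $S$ is zero modulo $\q$. Let $\PP$ be a positive group for $(O,\tau)$. If the image of $u\in\PP$ in $k(\q)(x)$ is a sum of squares, then $u\equiv a$ modulo $\q O$ for some $a\in G_n$.
\end{Corollary}

\begin{proof}
The ring $O/\q O$ lies in $k(\q)(x)$, and it becomes a ring of fractions of $k(\q)[x]$ when $\tau$ is inverted. The image of $\PP$ is a positive group for it. Apply Lemma~\ref{heron} there. Lift $\alpha$ to $\PP$, and lift the entries of $v$ and $w$ to $\tau O$. By Lemma~\ref{mult}, $a=(\alpha^2+|v|^2)/(1+|w|^2)$ lies in $G_n$.
\end{proof}

\section{Uniform rotation}\label{rotation}

Suppose we have two representations of the same function. A weighted sum would merge them, but it would double the number of squares. Instead we rotate one gradually into the other.

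In this section $U$ is open in $\Lambda$, and $Z$ is closed in $U$. We fix $g,h\in C(U)[x]$ such that $h_c\ne0$ for all $c\in U$ and $g_c=h_c$ for $c\in Z$. Put $u=g/h$.

Let $W$ be an open subset of $U\setminus Z$. Consider the rational families, each defined on an open subset of $Z\cup W$ containing $Z$, that have a denominator equal on $Z$ to a power of $h$. Identify two of them if they agree on such an open subset. They form a ring $\OO(W)$. An element that equals a fixed nonzero constant on $Z$ is a unit, as we see by exchanging numerator and denominator.

\begin{Definition}
A {\bf frame} over $W$ is an $N\times N$ matrix $T$ over $\OO(W)$ such that $T\tr T=uI$, and $T_c=I$ for $c\in Z$.
\end{Definition}

\begin{Lemma}[Uniform rotation]\label{rot}
If $T_1$ and $T_2$ are frames over $W_1$ and $W_2$, then there is a frame over $W=W_1\cup W_2$ that agrees with $T_1$ outside $W_2$.
\end{Lemma}

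\begin{proof}
Let $\lambda$ and $1-\lambda$ be a partition of unity on $W$, with supports in $W_2$ and $W_1$ respectively. Let $V_1\subseteq W_1$ be the complement in $W$ of the support of $\lambda$. Let $V_2\subseteq W_2$ be the complement of the support of $1-\lambda$. Put $V_3=W_1\cap W_2$. These three open sets cover $W$.

Over $\OO(V_3)$ the matrix $Q=T_1^{-1}T_2$ is orthogonal, and it equals $I$ on $Z$. So $\det(I+Q)$ is a unit, and the Cayley transform
$$Y=(I-Q)(I+Q)^{-1}$$
is a skew matrix that vanishes on $Z$. The function $\lambda$ need not have limits at the points of $Z$. But it is bounded, and the numerators of $Y$ vanish on $Z$. Hence $\lambda Y$, extended by zero on $Z$, is again a matrix over $\OO(V_3)$. Therefore
$$T_3=T_1\,(I-\lambda Y)(I+\lambda Y)^{-1}$$
is a frame over $V_3$. It equals $T_1$ where $\lambda=0$, and $T_2$ where $\lambda=1$. So there is a single family of matrices $T$ that equals $T_i$ on $Z\cup V_i$ for $i=1,2,3$.

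It remains to find a denominator. Intersect everything with an open set containing $Z$, small enough that all our data are defined. Write $\delta_iT=M_i$ on $Z\cup V_i$. Multiplying by powers of $h$, we may assume that $\delta_i=h^k$ and $M_i=h^kI$ on $Z$, with one $k$ for all $i$. Take a partition of unity $\rho_i$ on $W$ for the cover $V_i$. Define
$$\delta=h^k+\sum_i\rho_i(\delta_i-h^k),\qquad M=h^kI+\sum_i\rho_i(M_i-h^kI),$$
where the sums are understood to be zero on $Z$. Since the $\rho_i$ are bounded, $\delta$ and $M$ are continuous on $Z\cup W$. We have $\delta T=M$, and $\delta_c\ne0$ near $Z$.
\end{proof}

\section{From one polynomial to its neighbors}\label{lifting}

\begin{Theorem}[Lifting]\label{lift}
Let $\p$ be a prime of $\C$ and $A=\C_\p$. Let $g,h\in A[x]$ satisfy $g\equiv h\not\equiv0$ modulo $\p$. Suppose that $gh$ is nonnegative over $k(\q)$ for every prime $\q\subseteq\p$. Then there are $k\ge0$, $\delta\in A[x]$, and an $N\times N$ matrix $M$ over $A[x]$ such that
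$$h\,M\tr M=g\,\delta^2I,\qquad \delta\equiv h^k,\quad M\equiv h^kI\pmod\p .$$
If a test point $\xi$ lies over a prime $\rr\subseteq\p$ and $\xi(gh)>0$, we can also make $M/\delta$ regular at $\xi$.
\end{Theorem}

\noindent{\em Remark}. Pfister's theorem gives a representation along each path approaching $\p$. The danger is that the limiting denominator changes with the path. Here it is always a power of $h$. Stating this explicitly is also what makes the induction possible.

\begin{proof}
We use induction on the height of $\p$, which is finite by (Q5). Let $\tau$ be the square root of the sum of the absolute values of the coefficients of $g-h$. Then $\tau\in\p$. Each coefficient divided by $\tau$ extends continuously by zero, so $g\equiv h$ modulo $\tau A[x]$. If $\tau=0$ in $A$, take $k=0$, $\delta=1$ and $M=I$. This covers height zero, since $A$ is then a field.

Now suppose $\tau\ne0$. Let $U$ be a neighborhood of $\p$ on which $g$, $h$ and $\tau$ are defined and $h_c\ne0$. We will shrink $U$ finitely many times. Let $Z$ be the zero set of $\tau$ in $U$, and put $u=g/h$. We are in the setting of \S\ref{rotation}.

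Choose a maximal ideal $\q_1$ of $A[1/\tau]$. If $\xi$ is given and $\tau\notin\rr$, choose it to contain $\rr$. In that case the bracketed clauses below are to be included when $\q=\q_1$. Otherwise they are to be omitted.

{\em Step 1: a frame near each maximal ideal}. Let $\q$ be a maximal ideal of $A[1/\tau]$, regarded as a prime of $\C$. Then $\q\subsetneq\p$ and $(A/\q)[1/\tau]=k(\q)$. Define
\begin{align*}
S&=\{\delta\in A[x] : \delta\equiv h^k \mbox{ modulo $\tau A[x]$ for some $k$ [and $\xi(\delta)\ne0$]}\},\\
O&=S^{-1}A[x],\\
\PP&=\{a\in1+\tau O \mbox{ [with $\xi(a)>0$]}\}.
\end{align*}
No element of $S$ is zero modulo $\p$. An element of $\PP$ has the form $(\delta+\tau p)/\delta$, with both numerator and denominator in $S$. It follows that $\PP$ is a positive group for $(O,\tau)$. It contains $u$, and $u$ is a sum of squares in $k(\q)(x)$ by (Q3).

By Corollary~\ref{fibre} there are $a\in\PP$ and a matrix $T_0$ over $O$ such that
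$$T_0\tr T_0=aI,\qquad T_0\equiv I\!\!\pmod{\tau O},\qquad u/a\equiv1\!\!\pmod{\q O}.$$
Write $u/a=g'/h'$, with $h'\in S$ and $g'\equiv h'$ modulo $\tau A[x]$. Then $g'\equiv h'\not\equiv0$ modulo $\q$. For each prime $\q'\subseteq\q$, both $u$ and $a$ are nonzero sums of squares in $k(\q')(x)$. So $g'h'$ is nonnegative over $k(\q')$. [Also $\xi(g'h')>0$.]

The induction hypothesis, applied at $\q$, gives $k'$, $\delta'$ and $M'$ over $\C_\q[x]$ with
$$h'M'{}\tr M'=g'\delta'^2I,\qquad \delta'\equiv h'^{k'},\quad M'\equiv h'^{k'}I\pmod\q$$
[and with $M'/\delta'$ regular at $\xi$]. The identity holds on a neighborhood $W$ of $\q$ contained in $U\setminus Z$. Since $\tau\notin\q$, Lemma~\ref{nbhd}(i) lets us shrink $W$ so that on it all coefficients of
$$\delta'-h'^{k'}\qquad\mbox{and}\qquad M'-h'^{k'}I$$
are smaller than $\tau$ in absolute value.

Hence $\delta'$ and $M'$ extend continuously to $Z\cup W$, with the values $h'^{k'}$ and $h'^{k'}I$ on $Z$. After shrinking $U$, the polynomial $h'$ equals a power of $h$ on $Z$, and $T_0$ is a matrix over $\OO(W)$ that equals $I$ on $Z$. Therefore $(M'/\delta')\,T_0$ is a frame over $W$. [It is regular at $\xi$.]

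{\em Step 2: merging the frames}. By Lemma~\ref{nbhd}(iii), after shrinking $U$ there are frames over sets $W_1,\dots,W_r$ that cover $U\setminus Z$. Here $W_1$ belongs to $\q_1$, and the other sets miss a neighborhood of $\q_1$. Apply Lemma~\ref{rot} $r-1$ times. We obtain a frame $T=M/\delta$ over $U\setminus Z$ that agrees with the first frame near $\q_1$.

The coefficients of $\delta$ and $M$ are continuous on an open set containing $Z$. On $Z$ we have $\delta=h^k$ and $M=h^kI$ for some $k$. By Lemma~\ref{nbhd}(ii), $\delta$ and $M$ are defined over $A[x]$, and they are congruent to $h^k$ and $h^kI$ modulo every prime of $A$ that contains $\tau$. In particular they are so modulo $\p$.

Finally, suppose $\xi$ is given. If $\tau\in\rr$, then $\xi(\delta)=\xi(h)^k\ne0$. If $\tau\notin\rr$, then $T$ agrees with the first frame on a neighborhood of $\rr$. In both cases $T$ is regular at $\xi$.
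\end{proof}

\section{Uniform reflection and the main theorem}\label{reflection}

A \emph{solution} over an open set $U\subseteq\Lambda$ is a vector $y$ of $N$ rational families over $U$ with $|y|^2=f$. Two solutions need not be close to each other, so the Cayley transform is no longer available. We use a reflection instead.

For vectors $y,y'$ with $|y|^2=|y'|^2\neq0$, and for $0\le t\le1$, put
\begin{equation}\label{phi}
v=(2-t)y+ty',\qquad \Phi(y,y',t)=\frac{2\,y\cdot v}{|v|^2}\,v-y .
\end{equation}
This is the reflection of $y$ in the line spanned by $v$. Whenever $v\ne0$ we have
$$|\Phi(y,y',t)|^2=|y|^2,\qquad \Phi(y,y',0)=y,\qquad\Phi(y,y',1)=y'.$$
If $v=0$, then $(2-t)^2=t^2$, so $t=1$ and $y'=-y$. That is the only degenerate case.

\begin{Lemma}[Uniform reflection]\label{refl}
If $y$ and $y'$ are solutions over $U$ and $U'$, then there is a solution over $U\cup U'$ that agrees with $y$ outside $U'$.
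\end{Lemma}

\noindent{\em Remark}. We may not ask whether $y'_c=-y_c$ and then proceed by cases. The rotation $\omega$ below plays the part of Beeson's large circle: it excludes the bad case for all $c$ at once. The flexibility of rational maps that we exploit here is also familiar from \cite{gaitsgory}.

\begin{proof}
Let $D$ bound the degrees of the numerators and of common denominators for $y$ and $y'$. Identify $R(x)^N$ with $R(\ii)(x)^{N/2}$. Multiplication by
$$\omega=\frac{1+\ii\,x_1^{2D+1}}{1-\ii\,x_1^{2D+1}}$$
preserves $|\cdot|^2$, so $y''=\omega y'$ is a solution over $U'$.

Suppose $y''_c=-y_c$ for some $c\in U\cap U'$. Since $f_c\ne0$, some complex coordinate of $y'_c$ is nonzero. Dividing by it, we express $\omega$ as a quotient of polynomials of degree at most $2D$. This is impossible, because the displayed fraction is in lowest terms.

Let $\lambda$ and $1-\lambda$ be a partition of unity on $U\cup U'$, with supports in $U'$ and $U$ respectively. Over $U\cap U'$, the vector $v_c$ given by (\ref{phi}) for $y$, $y''$ and $\lambda$ is never zero. So $|v_c|^2\ne0$ in $R(x)$, and $\Phi(y,y'',\lambda)$ is a solution there. Use $y$ off the support of $\lambda$, and $y''$ off the support of $1-\lambda$. The three definitions agree on overlaps, and being a rational family is a local property.
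\end{proof}

\begin{Theorem}\label{global}
There is a solution over $\Lambda$. Given a test point $\xi$ with $\xi(f)>0$, it can be chosen regular at $\xi$.
\end{Theorem}

\begin{proof}
Let $\p$ be a maximal ideal of $\C$ and $A=\C_\p$. If $\xi$ is given, fix a maximal ideal $\p_1$ containing the prime over which $\xi$ lies, and include the bracketed clauses when $\p=\p_1$.

Let $S$ be the set of $\delta\in A[x]$ that are nonzero modulo $\p$ [and have $\xi(\delta)\ne0$]. Put $O=S^{-1}A[x]$. Let $\PP$ be the set of $a\in O$ whose image in $k(\p)(x)$ is a nonzero sum of squares [and which have $\xi(a)>0$]. This is a positive group for $(O,1)$.

By (Q5), $f$ is nonzero and nonnegative over every residue field of $\C$. So $f\in\PP$. Corollary~\ref{fibre}, with $\q=\p$ and $\tau=1$, gives $a\in\PP$ and a matrix $T_0$ over $O$ with $T_0\tr T_0=aI$ and $f/a\equiv1$ modulo $\p O$.

Write $f/a=g/h$ with $h\in S$. Then $g\equiv h\not\equiv0$ modulo $\p$. The polynomial $gh=fh^2/a$ is nonnegative over $k(\q)$ for each $\q\subseteq\p$ [and $\xi(gh)>0$]. Take $M$ and $\delta$ from Theorem~\ref{lift}. The first column of $(M/\delta)\,T_0$ is a solution over a neighborhood of $\p$ [regular at $\xi$].

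By Lemma~\ref{nbhd}(iii), finitely many of these local solutions cover $\Lambda$. Lemma~\ref{refl} merges them into one, leaving the solution near $\p_1$ unchanged.
\end{proof}

Taking a common denominator for the solution, we obtain Theorem~\ref{main}.

\section{Continuity in the variables}\label{variables}

We now prove Theorem~\ref{joint}. Let $\Omega$ be the set of $(c,x)\in\Lambda\times R^n$ with $f_c(x)>0$. Call $a\in\C[x]$ a \emph{weight} if every $a_c$ is nonnegative and nonzero.

\begin{Lemma}\label{cover}
There are solutions $y_1,\dots,y_r$ over $\Lambda$, with denominators $a_1,\dots,a_r$ that are weights, such that $a_1+\dots+a_r>0$ on $\Omega$.
\end{Lemma}

\begin{proof}
Suppose not. Then the sets $\Omega\cap\{a=0\}$, for all weights $a$ that are denominators of solutions, have the finite intersection property. Take an ultrafilter containing them and $\Omega$. By (Q6) it yields a test point $\xi$ with $\xi(f)>0$ and $\xi(a)=0$ for all such $a$.

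Let $y$ be a solution over $\Lambda$ that is regular at $\xi$, and let $q$ be a denominator for it. On a neighborhood $\{e\ne0\}$ of the prime below $\xi$ we have $\delta y=p$, with $\xi(\delta)\neq0$. Multiply $\delta$ and $p$ by a high power of $e$. By (Q4), we may then assume that they are defined over $\C[x]$ and satisfy $\delta y=p$ on all of $\Lambda$. Now $a=\delta^2+q^2$ is a weight and a denominator of $y$, and $\xi(a)>0$. This is a contradiction.
\end{proof}

The extra square serves to push all these solutions into one hemisphere, where no two vectors are opposite.

\begin{proof}[Proof of Theorem~\ref{joint}]
Call a pair $(Y,a)$ \emph{good} if $a$ is a weight, $Y$ is a vector of $N+1$ rational families over $\Lambda$, and
\begin{enumerate}
\item[(a)] $|Y|^2=f$;
\item[(b)] the last coordinate of $Y$ is at least $2f/(1+f)$ wherever it is defined;
\item[(c)] $Y$ extends continuously to $\Omega\cap\{a>0\}$.
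\end{enumerate}
Since $f(1-f)^2+4f^2=f(1+f)^2$, Lemma~\ref{cover} provides good pairs $(Y_i,a_i)$, where
$$Y_i=\Bigl(\frac{1-f}{1+f}\,y_i,\ \frac{2f}{1+f}\Bigr).$$

Let $(Y,a)$ and $(Y',a')$ be good. Put $t=a'/(a+a')$ and $Y''=\Phi(Y,Y',t)$. We claim that $(Y'',a+a')$ is good. By (b), the vector $v$ of (\ref{phi}) is nonzero for every $c$. So $Y''$ consists of rational families, and it satisfies (a).

For (b) and (c) we may work on the part of $\Omega$ where all our denominators are nonzero, which is dense in each fiber. There $Y''=\mu Y+\nu Y'$, where a direct computation gives
$$\mu=\frac{\bigl((2-t)^2-t^2\bigr)f}{|v|^2},\qquad \nu=\frac{2t\bigl((2-t)f+t\,Y\cdot Y'\bigr)}{|v|^2}.$$
Both are nonnegative, because $0\le t\le1$ and $|Y\cdot Y'|\le f$. The three vectors have the same length, so the triangle inequality gives $\mu+\nu\ge1$. This proves (b).

For (c), take a point of $\Omega$ where $a+a'>0$. The function $t$ is continuous there. Near this point, by (a) and (b), the triple $(Y,Y',t)$ stays in a closed bounded set on which $\Phi$ is continuous, hence uniformly continuous.
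\begin{itemize}
\item If $0<t<1$ at the point, then $Y$ and $Y'$ both have limits, and so does $Y''$.
\item If $t=0$, then $a>0$, so $Y$ has a limit, and $Y''-Y$ tends to zero.
\item If $t=1$, then $a'>0$, so $Y'$ has a limit, and $Y''-Y'$ tends to zero.
\end{itemize}
Thus $Y''$ has a limit at every point of $\Omega\cap\{a+a'>0\}$, which proves (c). The cases occur only in this verification; $Y''$ itself is given by one formula.

After $r-1$ such steps we have a good pair whose weight is positive on all of $\Omega$. Extend its vector by zero outside $\Omega$. By (a), the result is continuous on $\Lambda\times R^n$. It is semialgebraic, since its graph is the closure of a semialgebraic set.
\end{proof}

\section{The constructive content}\label{constructive}

Our proof uses prime ideals and classical logic freely. But once the formulas of Theorem~\ref{main} have been written down, their correctness is a sentence about real closed fields, and that can be checked by Tarski's decision procedure. In particular the formulas can be found, for given $n$ and $d$, by a search that is known to stop.

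\begin{Corollary}[Constructive Pfister]
For each $n$ and $d$, the following holds in Bishop's constructive mathematics. If $f_c$ has real coefficients and no negative values, then there are real polynomials $q,p_1,\dots,p_{2^n}$ with $q^2f_c=\sum p_j^2$, such that the coefficient vector of $q$ has norm $\|c\|$.
\end{Corollary}

\begin{proof}
Over $\Lambda$, divide $q$ and the $p_j$ by the norm of $q$, and extend to $P$ as in \S\ref{history}. The resulting functions can be evaluated exactly at rational points of $P$. The decision procedure also supplies moduli of uniform continuity for them on bounded sets.

Given $c$ and a rational $\varepsilon>0$, every sufficiently close rational approximation to $f_c+\varepsilon(1+|x|^2)^{d/2}$ is nonnegative. So $c$ is a limit of rational points of $P$. Define $q$ and the $p_j$ as the corresponding limits. The two equations hold at the rational points and pass to the limit. At no stage is a real number tested for sign or equality.
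\end{proof}

Theorem~\ref{main} also applies, by composition, to a nonnegative polynomial whose coefficients are continuous real functions on an arbitrary topological space. The number of squares is still $2^n$. It depends neither on the degree nor on the dimension of the space.

\section{Conclusion}

Hilbert's 17th problem has a continuous solution with $2^n$ squares. Thus Pfister's bound, which was obtained by reasoning in fields, is achieved by a single construction that varies continuously with the polynomial. The squares of the local solutions are never added together. They are rotated and reflected into one another, and the auxiliary choices are made so large that these operations never degenerate.

Some things have not been achieved. We do not know whether the extra square in Theorem~\ref{joint} is necessary. We do not know whether the denominator in Theorem~\ref{main} can be made to vanish only at zeros of $f_c$, as it can for a single polynomial by Mah\'e's theorem. Our coefficients are semialgebraic, not piecewise polynomial as in \cite{delzell93,gl}, and we give no estimate of the degrees.

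\end{document}
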